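\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\hat}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\con}{\mathrm{con}}
\DeclareMathOperator{\Cov}{Cov}
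\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Initial sequence estimators for reversible Markov chains and diffusions: Consistency and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confidence statements for Markov chains require an estimate of the asymptotic variance. For reversible chains a standard choice is one of the three initial sequence estimators of Geyer (1992), for which only asymptotic over-estimation has been known. We prove that all three are consistent. For bounded functions this holds whenever the asymptotic variance is finite, with no condition on the rate of mixing. For unbounded functions it holds under geometric ergodicity and a second moment, and also under the Doukhan--Massart--Rio condition. Given a spectral gap and eight moments, the estimators are asymptotically normal and converge at the rate $\sqrt{\log n/n}$, which we show to be minimax optimal. As an application we calibrate multi-scale confidence bands for invariant densities and for the drift of a diffusion.
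\end{abstract}

\section*{Introduction}

Averages along the path of a Markov chain are the basic tool for inference on its invariant measure. They are used for diffusions observed at discrete times, and they are the output of Markov chain Monte Carlo (MCMC) algorithms. If $(Z_t)$ has invariant measure $\mu$, the error of $\bar f_n=n^{-1}\sum_{t=1}^nf(Z_t)$ is described by the central limit theorem
\[
 \sqrt n\big(\bar f_n-\mu(f)\big)\overset{d}{\longrightarrow}N(0,\sigma^2),\qquad \sigma^2=\gamma_0+2\sum_{k\ge1}\gamma_k,
\]
where $\gamma_k$ is the stationary autocovariance at lag $k$. To turn this into a confidence statement one has to estimate $\sigma^2$. We study this problem for reversible chains, which include Metropolis--Hastings algorithms and discretely observed scalar diffusions.

Geyer \cite{Geyer} observed that for such chains the sums $\gamma_{2j}+\gamma_{2j+1}$ are non-negative, decreasing and convex in $j$. He proposed to add up their empirical versions until the first non-positive term appears, possibly after enforcing monotonicity or convexity. These \emph{initial sequence estimators} have no tuning parameter and are in routine use. For instance, the effective sample size reported by the software Stan is built on the monotone version \cite{Vehtari}. Geyer proved that they are asymptotically not smaller than $\sigma^2$. The opposite inequality requires ruling out that a long run of positive noise terms is added to the sum. To the best of our knowledge it has remained open, even for geometrically ergodic chains.

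The multivariate versions of Kosorok \cite{Kosorok} and of Dai and Jones \cite{DaiJones} come with one-sided guarantees of the same kind. Consistency has been established for other procedures. Batch means and lag window estimators are analysed by Flegal and Jones \cite{FlegalJones}. They need a bandwidth, and the best rate for batch means is $n^{-1/3}$. Flat-top windows with a thresholding rule reach $\sqrt{\log n/n}$ when the autocovariances decay exponentially \cite{Politis}. Berg and Song \cite{BergSong} introduced a shape-constrained estimator for geometrically ergodic reversible chains and proved its consistency. It depends on a tuning parameter related to the spectral gap.

Our starting point is the work of S\"ohl and Trabs \cite{ST}, who construct confidence bands for the invariant density of a Markov chain and for the drift of a diffusion. Their critical values depend on asymptotic variances, and they recommend the initial monotone sequence estimator. They give up consistent estimation of the critical value and settle for an upper bound, so that the bands may be conservative.

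We prove that all three initial sequence estimators are consistent. For bounded functions we need only $\sigma^2<\infty$, the condition of the central limit theorem of Kipnis and Varadhan \cite{KV}. For unbounded functions we cover geometric ergodicity with a finite second moment as well as the mixing condition of Doukhan, Massart and Rio \cite{DMR}. Under a spectral gap we then determine the limit distribution. We also show that no estimator based on $f(Z_1),\dots,f(Z_n)$ has a better minimax rate, so that Geyer's rule adapts optimally to the unknown gap. Two questions are not settled here: almost sure convergence, and unbounded functions for which nothing beyond $\sigma^2<\infty$ is assumed.

The proof rests on two effects which meet at lag $\sqrt n$. First, the noise accumulated over the first $\eps\sqrt n$ lags is of order $\eps$. To see this without mixing rates, we condition on a time point between the two factors of a lagged product and obtain a forward and a backward martingale, in the spirit of Lyons and Zheng \cite{LZ}. Second, the summation stops before lag $\eps\sqrt n$. Indeed, a smooth average of the empirical autocovariances at such lags is $o_P(n^{-1/2})$, while the individual terms fluctuate at order $n^{-1/2}$, so they cannot all be positive. Martingale projections were used for sample covariances at large lags by Wu \cite{Wu}.

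Section~\ref{sec:cons} contains the consistency theorem, which is applied to confidence bands in Section~\ref{sec:bands}. Rates of convergence and their optimality are the subject of Section~\ref{sec:rates}. The longer proofs are collected in Sections~\ref{sec:proof} and~\ref{sec:rest}.

\section{Estimating the asymptotic variance of reversible Markov chains}\label{sec:cons}

\subsection{Preliminaries on reversible chains}

We use the terminology of \cite{MT}. The transition operator is denoted by $P$.

\begin{assumption}\label{ass}
The chain $(Z_t)$ takes values in a standard Borel space. It is aperiodic, positive Harris recurrent and reversible with respect to its invariant probability measure $\mu$. The function $f\in L^2(\mu)$ is not $\mu$-almost surely constant.
\end{assumption}

Our estimators do not change when a constant is added to $f$, so we suppose $\mu(f)=0$ from now on. Under Assumption~\ref{ass} the law $P^k(x,\cdot)$ converges to $\mu$ in total variation for every $x$. Hence the mixing coefficients
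\[
 \beta_k:=\int\sup_A|P^k(x,A)-\mu(A)|\,\mu(\dd x)
\]
tend to zero, and $P^kf\to0$ in $L^2(\mu)$. The spectral measure $\nu$ of $f$ for the self-adjoint operator $P$ is therefore carried by $(-1,1)$, and
\begin{equation}\label{eq:spec}
 \gamma_k=\int x^{|k|}\nu(\dd x)=\frac1{2\pi}\int_{-\pi}^\pi e^{ik\omega}\varphi(\omega)\,\dd\omega,\qquad
 \varphi(\omega):=\int\frac{1-x^2}{|1-xe^{i\omega}|^2}\,\nu(\dd x)>0 .
\end{equation}
We set
\[
 \Gamma_j:=\gamma_{2j}+\gamma_{2j+1}=\int x^{2j}(1+x)\,\nu(\dd x),\qquad
 \sigma^2:=\int\frac{1+x}{1-x}\,\nu(\dd x)=-\gamma_0+2\sum_{j\ge0}\Gamma_j\in(0,\infty].
\]
The sequence $(\Gamma_j)$ is non-negative and non-increasing. It is also convex, because
\begin{equation}\label{eq:convex}
 \Delta^2\Gamma_j:=\Gamma_{j+2}-2\Gamma_{j+1}+\Gamma_j=\int x^{2j}(1+x)(1-x^2)^2\,\nu(\dd x).
\end{equation}

\begin{proposition}[Kipnis and Varadhan \cite{KV}]\label{prop:KV}
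Grant Assumption~\ref{ass}, let the chain be stationary and let $\sigma^2<\infty$. There is a martingale $(M_n)$ for the filtration of the chain, with stationary ergodic increments of variance $\sigma^2$, such that $\E(\sum_{t=1}^nf(Z_t)-M_n)^2=o(n)$. In particular $\sqrt n\bar f_n$ converges in distribution to $N(0,\sigma^2)$.
\end{proposition}

The central limit theorem extends to every initial distribution by \cite[Prop.~17.1.6]{MT}. If the chain is also geometrically ergodic, then $\beta_k$ decays geometrically \cite{NT} and the norm of $P$ on $L^2_0(\mu):=\{g\in L^2(\mu):\mu(g)=0\}$ is smaller than one \cite{RR,RT}.

\subsection{Consistency of the initial sequence estimators}

Given $f(Z_1),\dots,f(Z_n)$, let
\[
 \hat\gamma_k:=\frac1n\sum_{t=1}^{n-k}\big(f(Z_t)-\bar f_n\big)\big(f(Z_{t+k})-\bar f_n\big),\qquad
 \hat\Gamma_j:=\hat\gamma_{2j}+\hat\gamma_{2j+1},
\]
where empty sums are zero.

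\begin{definition}[Geyer \cite{Geyer}]
Let $\hat L:=\min\{j\ge0:\hat\Gamma_j\le0\}$ and $\hat\Gamma^\pos_j:=\hat\Gamma_j\1_{\{j<\hat L\}}$ for $j\ge0$. Let $\hat\Gamma^\mon$ be the greatest non-increasing minorant of this sequence and $\hat\Gamma^\con$ its greatest convex minorant. The initial positive, monotone and convex sequence estimators are
\[
 \hat\sigma^2_\bullet:=-\hat\gamma_0+2\sum_{j\ge0}\hat\Gamma^\bullet_j,\qquad\bullet\in\{\pos,\mon,\con\}.
\]
\end{definition}

A non-negative convex sequence which eventually vanishes is non-increasing. Hence $\hat\sigma^2_\con\le\hat\sigma^2_\mon\le\hat\sigma^2_\pos$. We write $Q_f(u):=\inf\{t\ge0:\mu(|f|>t)\le u\}$ for the quantile function of $|f|$.

\begin{theorem}\label{thm:cons}
Grant Assumption~\ref{ass}, with an arbitrary initial distribution, and one of the following conditions:
\begin{enumerate}
\item[(a)] $f$ is bounded and $\sigma^2<\infty$;
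\item[(b)] the chain is geometrically ergodic;
\item[(c)] $\sum_{k\ge1}\int_0^{\beta_k}Q_f(u)^2\,\dd u<\infty$.
\end{enumerate}
Then $\sigma^2<\infty$, and $\hat\sigma^2_\pos$, $\hat\sigma^2_\mon$ and $\hat\sigma^2_\con$ converge to $\sigma^2$ in probability.
\end{theorem}

In (a) and (b) nothing is required of the variance or the moments beyond finiteness of the quantity to be estimated and of $\gamma_0$. Condition (c) covers subgeometric chains. By H\"older's inequality it holds if $f\in L^p(\mu)$ and $\sum_kk^{2/(p-2)}\beta_k<\infty$ for some $p>2$.

The theorem follows from two propositions, which are proved in Section~\ref{sec:proof} together with the finiteness of $\sigma^2$.

\begin{proposition}\label{prop:tail}
In the situation of Theorem~\ref{thm:cons} there are a constant $C$ and numbers $\tau_K\to0$ such that, for all $\eta>0$, $\eps\in(0,1)$ and $K\in\{8,16,32,\dots\}$,
\[
 \limsup_{n\to\infty}\Prob\Big(\max_{K\le k\le\eps\sqrt n}\Big|\sum_{i=K}^k\hat\gamma_i\Big|>\eta\Big)\le\frac{\tau_K+C\eps}{\eta}.
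\]
\end{proposition}

\begin{proposition}\label{prop:stop}
In the situation of Theorem~\ref{thm:cons} we have $\hat L=o_P(\sqrt n)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By the ergodic theorem $\hat\gamma_k\to\gamma_k$ for each fixed $k$. On the event $\{2\hat L\le\eps\sqrt n\}$,
\[
 \sum_j\hat\Gamma^\pos_j\le\sum_{j<K/2}|\hat\Gamma_j|+\max_{K\le k\le\eps\sqrt n}\Big|\sum_{i=K}^k\hat\gamma_i\Big|.
\]
The two propositions give $\limsup_n\Prob(\sum_j\hat\Gamma_j^\pos>\sum_j\Gamma_j+2\eta)\le(\tau_K+C\eps)/\eta$. Letting $\eps\to0$ and $K\to\infty$ yields $\hat\sigma^2_\pos\le\sigma^2+o_P(1)$.

The lower bound is due to Geyer, and we recall the argument. Suppose $|\hat\Gamma_j-\Gamma_j|\le\eta$ for all $j\le K$. Then $\hat\Gamma^\pos_j\ge\Gamma_j-\eta$ for $j\le K$, since $\hat L\le j\le K$ implies $\Gamma_j\le\Gamma_{\hat L}\le\eta$. Thus $(\Gamma_j-\Gamma_K-\eta)_+$ is a convex minorant of $\hat\Gamma^\pos$, and
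\[
 \sum_j\hat\Gamma_j^\con\ge\sum_{j\le K}\Gamma_j-(K+1)(\Gamma_K+\eta).
\]
As $(\Gamma_j)$ is summable and monotone, $K\Gamma_K\to0$. Hence $\hat\sigma^2_\con\ge\sigma^2-o_P(1)$.
\end{proof}

\section{Application to confidence bands and diffusion processes}\label{sec:bands}

Let $\hat\sigma^2=\hat\sigma^2(f)$ be any of the three estimators, and let $q_\alpha$ be the $(1-\alpha/2)$-quantile of $N(0,1)$. In the situation of Theorem~\ref{thm:cons}, Slutsky's lemma shows that the usual MCMC interval $\bar f_n\pm q_\alpha\hat\sigma/\sqrt n$ has asymptotic coverage exactly $1-\alpha$.

We turn to the bands of \cite[Sect.~1]{ST}, which follow the multi-scale approach of Castillo and Nickl \cite{CN}. Let $(\psi_{j,k})$ be the elements of a compactly supported wavelet basis whose supports meet a fixed interval. For weights $w_j$ with $\sqrt j/w_j\to0$ put $\|g\|_\M:=\sup_{j,k}|\langle g,\psi_{j,k}\rangle|/w_j$. Let $\M_0$ be the subspace on which the weighted coefficients tend to zero, and let $\pi_J$ be the projection onto the levels $j\le J$.

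S\"ohl and Trabs consider a geometrically ergodic chain on $\R$ with an invariant density $\mu$ of H\"older regularity $s$. Under their Assumption~1 they show that a wavelet projection estimator $\hat\mu$ satisfies $\sqrt n(\hat\mu-\mu)\to\G$ in distribution in $\M_0$. The limit is centred Gaussian, and $\sum a_{j,k}\G_{j,k}$ has variance $\sigma^2(\sum a_{j,k}\psi_{j,k})$ for finite sums. Their band is
\[
 \mathcal C_n(\zeta):=\big\{g:\ \|g-\hat\mu\|_\M<\zeta/\sqrt n,\ \|g\|_{C^s}\le u_n\big\}
\]
with a slowly diverging sequence $u_n$. Its $L^\infty$-diameter is of order $(n/\log n)^{-s/(2s+1)}u_n$.

For a level $J$ we estimate the covariance matrix of $\pi_J\G$ by the entries
\[
 \tfrac14\big(\hat\sigma^2(\psi+\psi')-\hat\sigma^2(\psi-\psi')\big),
\]
where $\psi,\psi'$ run through the basis functions up to level $J$, and we replace negative eigenvalues by zero. Let $\hat\zeta_J$ be the $(1-\alpha)$-quantile of the $\M$-norm of a centred Gaussian vector with this covariance matrix.

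\begin{corollary}
In the setting just described, let the chain be reversible and let $\pi_J\G\ne0$. Then
\[
 \lim_{n\to\infty}\Prob\big(\mu\in\mathcal C_n(\hat\zeta_J)\big)=1-\alpha-r_J,\qquad 0\le r_J\le\Prob\big(\|\G\|_\M\ne\|\pi_J\G\|_\M\big),
\]
and $r_J\to0$ as $J\to\infty$.
\end{corollary}

\begin{proof}
The estimated matrix is consistent by Theorem~\ref{thm:cons}. The distribution function of $\|\pi_J\G\|_\M$ is continuous and strictly increasing on $[0,\infty)$, so $\hat\zeta_J$ converges in probability to its $(1-\alpha)$-quantile $\zeta_J>0$. Since $\G\in\M_0$, the supremum defining $\|\G\|_\M$ is attained. Hence $\Prob(\|\G\|_\M=\zeta_J)=0$, and $\|\G\|_\M=\|\pi_J\G\|_\M$ for all large $J$ almost surely. The coverage converges to $\Prob(\|\G\|_\M<\zeta_J)$, while $\Prob(\|\pi_J\G\|_\M<\zeta_J)=1-\alpha$.
\end{proof}

Now consider the diffusion $\dd X_t=b(X_t)\,\dd t+\dd W_t$ observed at a fixed time distance. Under the conditions of \cite[Sect.~2]{ST} the observations form a reversible chain to which the corollary applies. The plug-in band for $b$ constructed there is the image of the band for $\mu$ under the one-to-one map $g\mapsto g'/(2g)$. Its asymptotic coverage can therefore be brought arbitrarily close to the nominal level as well.

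\section{Adaptive rates of convergence}\label{sec:rates}

For $\rho\in(0,1)$ and $A\ge2$ let $\mathcal P(\rho,A)$ be the class of all stationary chains and centred functions which satisfy Assumption~\ref{ass} and
\[
 \|Pg\|_{L^2(\mu)}\le\rho\|g\|_{L^2(\mu)}\ \text{ for all }g\in L_0^2(\mu),\qquad\|f\|_{L^8(\mu)}\le A\|f\|_{L^2(\mu)}.
\]
The state space may vary within the class. We write $\rho_f:=\max\{|x|:x\in\supp\nu\}\le\rho$.

\begin{theorem}\label{thm:rate}
Let $\hat\sigma^2$ be any of the three initial sequence estimators. For all $\rho\in(0,1)$ and $A\ge2$,
\[
 \lim_{t\to\infty}\limsup_{n\to\infty}\sup_{\mathcal P(\rho,A)}\Prob\Big(\Big|\frac{\hat\sigma^2}{\sigma^2}-1\Big|>t\sqrt{\frac{\log n}{n}}\Big)=0.
\]
For each fixed element of $\mathcal P(\rho,A)$ with $\rho_f>0$,
\[
 \sqrt{\frac n{\log n}}\Big(\frac{\hat\sigma^2}{\sigma^2}-1\Big)\overset d\longrightarrow N\Big(0,\frac{2}{\log(1/\rho_f)}\Big).
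\]
\end{theorem}

In particular, the shape restrictions have no first order effect and the bias is negligible. The rate $\sqrt{\log n/n}$ is familiar from the estimation of analytic spectral densities \cite{Efromovich}. Reversibility imposes much more structure than analyticity, since $(\gamma_k)$ is a moment sequence. Nevertheless the logarithm cannot be removed.

\begin{theorem}\label{thm:lower}
For all $\rho\in(0,1)$ and $A\ge2$ there is $c>0$ such that
\[
 \liminf_{n\to\infty}\inf_{T_n}\sup_{\mathcal P(\rho,A)}\Prob\Big(\Big|\frac{T_n}{\sigma^2}-1\Big|>c\sqrt{\frac{\log n}{n}}\Big)\ge\frac14,
\]
where the infimum is over all measurable functions $T_n$ of $f(Z_1),\dots,f(Z_n)$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:rest}. The estimators use neither $\rho$ nor $A$, so they attain the minimax rate over all these classes simultaneously.

\section{Proof of Propositions~\ref{prop:tail} and~\ref{prop:stop}}\label{sec:proof}

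From now on $(Z_t)_{t\in\Z}$ is the two-sided stationary chain, $\F_t:=\sigma(Z_s:s\le t)$ and $f_t:=f(Z_t)$. We write $\|\cdot\|$ for the $L^2$-norm, and the constant $C$ may change from line to line. Put
\[
 c_k(g,h):=\frac1n\sum_{t=1}^{n-k}g(Z_t)h(Z_{t+k}),\qquad c_k:=c_k(f,f).
\]

\begin{lemma}\label{lem:trunc}
In the situation of Theorem~\ref{thm:cons} we have $\sigma^2<\infty$. There are bounded centred functions $f^R$, $R\in\mathbb N$, with $\sigma^2(f^R)<\infty$ and $f^R\to f$ in $L^2(\mu)$, a summable sequence $(a_k)$ and numbers $\delta_R\to0$ such that
\[
 \E|c_k-c_k(f^R,f^R)|\le a_k+\delta_Rn^{-1/2}\qquad\text{for all }k\ge2\text{ and all }n,R.
\]
\end{lemma}

\begin{proof}
Under (a) take $f^R=f$. Otherwise let $f^R$ be the centred version of $f\1_{\{|f|\le R\}}$. The functions $f$, $f^R$ and $f-f^R$ are centred and dominated by $F:=|f|+\mu(|f|)$. Let $g,h$ be any two centred functions dominated by $F$.

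We use Berbee's lemma \cite[Lem.~5.1]{Rio}. Let $V$ be a finite block of the chain starting at time $s+r$, and let $U$ be uniform and independent of the chain. Then there is a copy $V'$ of $V$, measurable with respect to $\F_s\vee\sigma(V,U)$ and independent of $\F_s$, with $\Prob(V\ne V')\le\beta_r$. We also use that $\E[F(Y)F(Y')\1_B]\le\int_0^{\Prob(B)}Q_F^2$ for any event $B$ and any $Y,Y'$ with law $\mu$ \cite[Lem.~2.1]{Rio}.

Under (c) we have $\sum_k\beta_k<\infty$, because $Q_f$ is bounded below near zero. So (c) holds for $F$ too, and the two facts give $|\Cov(h(Z_0),h(Z_r))|\le2\int_0^{\beta_r}Q_F^2$. Under (b) this covariance is at most $\rho^r\|F\|^2$ in absolute value, where $\rho<1$ is the norm of $P$ on $L^2_0(\mu)$. In both cases
\begin{equation}\label{eq:abs}
 \sum_{r\in\Z}|\Cov(h(Z_0),h(Z_r))|\le C
\end{equation}
uniformly in $h$. In particular $\sigma^2$ and $\sigma^2(f^R)$ are finite.

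Fix $k\ge2$, and let $b=\lfloor k/2\rfloor$ and $I_i=((i-1)b,ib]\cap[1,n-k]$. With independent uniform variables $U_i$, replace the block $(Z_{t+k})_{t\in I_i}$ by a copy $(Z'_{t+k})_{t\in I_i}$ independent of $\F_{ib}$. The two blocks differ with probability at most $\beta:=\beta_{\lceil k/2\rceil}$. Set $Y_i:=\sum_{t\in I_i}g(Z_t)h(Z'_{t+k})$. This variable is measurable with respect to $\F_{ib+k}\vee\sigma(U_i)$, and it is centred given $\F_{ib}$ and the other $U_{i'}$. As $k\le3b$, the variables $Y_i$ and $Y_{i'}$ are orthogonal for $|i-i'|\ge3$. Independence and \eqref{eq:abs} give $\E Y_i^2\le C|I_i|\,\|g\|^2$. Hence
\[
 \E|c_k(g,h)|\le a_k'+C\|g\|n^{-1/2},
\]
where $a_k'$ is any upper bound for $\E[F(Z_t)(F(Z_{t+k})+F(Z'_{t+k}))\1_B]$ over events $B$ with $\Prob(B)\le\beta$.

Under (c) we can take $a'_k=2\int_0^\beta Q_F^2$. Under (b) we distinguish whether one of the two factors exceeds a level $\lambda$, and we use $\mu(F\1_{\{F>\lambda\}})\le\|F\|^2/\lambda$. This gives
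\[
 \E[F(Z_t)F(Z_{t+k})\1_B]\le\lambda^2\beta+2\|F\|^3/\lambda+2\rho^k\|F\|^2,
\]
and the same bound holds with $Z'_{t+k}$. Choosing $\lambda=(\beta+\rho^k)^{-1/3}$, with $\rho>0$ without loss of generality, makes $a_k'$ geometrically small. So $(a_k')$ is summable in both cases.

Finally, $c_k-c_k(f^R,f^R)=c_k(f-f^R,f)+c_k(f^R,f-f^R)$, and by reversibility the last term has the law of $c_k(f-f^R,f^R)$. The claim follows with $a_k=2a_k'$ and $\delta_R=C\|f-f^R\|$.
\end{proof}

Next we remove the initial distribution and the empirical centring. By convergence in total variation, the observed chain can be coupled with $(Z_t)$ so that both agree from an almost surely finite time $T$ onwards \cite[Chap.~6]{Thorisson}. Let $f^*_t$ be the observed values, $S^*_k$ their partial sums and $c_k^*$ the corresponding version of $c_k$. Then
\[
 \hat\gamma_k-c^*_k=-\bar f_n\,\frac{S^*_{n-k}+S^*_n-S^*_k}{n}+\Big(1-\frac kn\Big)\bar f_n^2 .
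\]
This is $o_P(n^{-1/2})$ uniformly in $k\le n$, since $\bar f_n=O_P(n^{-1/2})$ and $\max_{k\le n}|S^*_k|=o(n)$. Moreover,
\[
 \sum_{k\le\sqrt n}|c_k^*-c_k|\le\frac1n\sum_{t\le T}(|f_t|+|f^*_t|)\sum_{s\le T+\sqrt n}(|f_s|+|f_s^*|)=O(n^{-1/2})\quad\text{almost surely}.
\]
Altogether,
\begin{equation}\label{eq:reduce}
 \sum_{k\le\sqrt n}|\hat\gamma_k-c_k|=o_P(1).
\end{equation}

\subsection{The accumulated noise}

In the next two lemmas $|f|\le1$ and $\sigma^2<\infty$. To suppress the spectrum near $-1$ we work with
\[
 y_t:=f_t+f_{t+1},\qquad h_r:=P^r(I+P)f,\qquad G_r:=\|h_r\|^2=\int x^{2r}(1+x)^2\,\nu(\dd x).
\]
The sequence $(G_r)$ is non-increasing with $\sum_{r\ge0}G_r=\sigma^2$. For $q\ge u$ we have $\E[y_q|\F_u]=h_{q-u}(Z_u)$.

\begin{lemma}\label{lem:mart}
Let $1\le w\le b\le n$. Consider finitely many intervals $J_i$ of at most $w$ integers, integers $u_i$ with $J_i\subseteq[u_i,u_i+2b]$, and $\F_{u_i}$-measurable variables $\alpha_i$ with $|\alpha_i|\le2$. Suppose that all $J_i$ lie in an interval of length $3n$, and that any $w$ consecutive integers meet at most $10w$ of them. Then, with $C$ depending only on $\sigma^2$,
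\[
 \Big\|\sum_i\alpha_i\sum_{q\in J_i}\big(y_q-\E[y_q|\F_{u_i}]\big)\Big\|\le Cw\sqrt{n\log(2b/w)}.
\]
\end{lemma}

\begin{proof}
Let $D_{r,s}:=h_r(Z_s)-h_{r+1}(Z_{s-1})$ for $r\ge0$, and $D_{-1,s}:=f(Z_s)-Pf(Z_{s-1})$. Then $y_q-\E[y_q|\F_u]=\sum_{s=u+1}^{q+1}D_{q-s,s}$. The sum in the lemma is thus a sum of $O(n)$ martingale differences
\[
 \xi_s=\sum_{i:u_i<s}\alpha_i\sum_{q\in J_i,\,q\ge s-1}D_{q-s,s}.
\]
We have $\|D_{-1,s}\|\le1$, and for $0\le r_1\le r_2$,
\[
 \Big\|\sum_{r=r_1}^{r_2}D_{r,s}\Big\|^2=\int\Big(\sum_{r=r_1}^{r_2}x^r\Big)^2(1+x)^2(1-x^2)\,\nu(\dd x)\le4\int\frac{(1+x)^3}{1-x}\,\nu(\dd x)\le16\sigma^2.
\]
At most $30w$ intervals meet $[s-1,s+w]$, so together they contribute at most $Cw$ to $\|\xi_s\|$. All other intervals occurring in $\xi_s$ lie in $(s+w,s+2b]$, and each integer belongs to at most $10w$ of them. Since $\|D_{r,s}\|^2=G_r-G_{r+1}$, their contribution is at most
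\[
 20w\sum_{w<r\le2b}\|D_{r,s}\|\le20w\Big(\sum_{r\ge1}r(G_r-G_{r+1})\Big)^{1/2}\Big(\sum_{w<r\le2b}\frac1r\Big)^{1/2}\le20w\sigma\sqrt{\log(2b/w)}.
\]
The assertion follows from the orthogonality of the $\xi_s$.
\end{proof}

\begin{lemma}\label{lem:max}
There are $C$ and $\tau_K\to0$ such that, for all $n$, $\eps\in(0,1)$ and $K\in\{8,16,\dots\}$,
\[
 \E\max_{K\le k\le\eps\sqrt n}\Big|\sum_{i=K}^kc_i\Big|\le\tau_K+C\eps .
\]
Moreover, $\E|c_k|\le\sqrt{8k/n}+\|P^kf\|$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Put $m=\lfloor\eps\sqrt n\rfloor$. We may suppose $m\ge K$.

\emph{Step 1: single lags.} Write
\[
 c_k=\frac1n\sum_tf_t\big(f_{t+k}-P^kf(Z_t)\big)+\frac1n\sum_tf_tP^kf(Z_t).
\]
The terms of the first sum are bounded by $2$ and orthogonal when their indices differ by at least $k$. The first part therefore has second moment at most $8k/n$, which proves the last claim. Bounding a maximum by the root of the sum of squares, we also get
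\[
 \E\max_{K-1\le k\le m+1}|c_k|\le C\eps+\mu\Big(\sup_{k\ge K-1}|P^kf|\Big).
\]
The last term tends to zero as $K\to\infty$, because $P^kf\to0$ pointwise and boundedly.

Let $\tilde c_k:=n^{-1}\sum_{t=1}^ny_ty_{t+k}=c_{k-1}+2c_k+c_{k+1}+O(k/n)$. For $k\le m$, the sums $4\sum_{i=K}^kc_i$ and $\sum_{i=K}^k\tilde c_i$ differ by four single-lag terms and an error $O(\eps^2)$. It thus suffices to prove the maximal inequality for $\tilde c$.

\emph{Step 2: splitting a lagged product.} We divide the lags into blocks $[b,2b)$ with $b=K,2K,4K,\dots$ and $b\le m$. Fix $b$, and let $u(t)$ be the multiple of $b/4$ in $(t+b/4,t+b/2]$. For $k\in[b,2b)$ and $u=u(t)$ set
\[
 y^+_{t,k}:=h_{t+k-u}(Z_u)=\E[y_{t+k}|\F_u],\qquad y^-_t:=h_{u-t-1}(Z_u)=\E[y_t|Z_s:s\ge u].
\]
The last equality holds by reversibility. Then
\begin{equation}\label{eq:split}
 y_ty_{t+k}=y_t(y_{t+k}-y^+_{t,k})+y^+_{t,k}(y_t-y^-_t)+y_t^-y^+_{t,k}.
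\end{equation}
Both indices of $h$ are at least $b/4$, so $\E|y_t^-y_{t,k}^+|\le G_{b/4}$. Summed over all lags and blocks, the last term of \eqref{eq:split} contributes at most $\sum_bbG_{b/4}\le8\sum_{r>K/8}G_r$ to the expected maximum. This tends to zero as $K\to\infty$.

\emph{Step 3: the two martingales.} Let $W\subseteq[b,2b)$ be an interval of $w$ integers. Denote by $N_1(W)$ and $N_2(W)$ the sums of the first and of the second term of \eqref{eq:split} over $1\le t\le n$ and $k\in W$. Lemma~\ref{lem:mart} applies to $N_1(W)$ with $J_t=t+W$, $u_t=u(t)$ and $\alpha_t=y_t$. In $N_2(W)$ we group the terms according to $u=u(t)$ and $q=t+k$:
\[
 N_2(W)=\sum_{u,q}h_{q-u}(Z_u)\sum_{t\in J_{u,q}}(y_t-y^-_t),\qquad J_{u,q}:=\{1\le t\le n:\ u(t)=u,\ q-t\in W\}.
\]
Each $J_{u,q}$ is an interval of at most $w$ integers. As $t$ runs through $w$ consecutive integers, $u$ takes at most $5$ values and $q$ at most $2w$. So Lemma~\ref{lem:mart} applies to $N_2(W)$ for the time-reversed chain, which has the same law. Consequently
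\[
 \|N_i(W)\|\le Cw\sqrt{n\log(2b/w)},\qquad i=1,2.
\]
Every initial segment of $[b,2b)$ is a disjoint union of dyadic intervals, at most one of each length $w=1,2,4,\dots,b$. There are $b/w$ dyadic intervals of length $w$. Hence
\[
 \Big\|\max_{b\le k<2b}|N_i([b,k])|\Big\|\le C\sum_w\sqrt{b/w}\;w\sqrt{n\log(2b/w)}\le Cb\sqrt n .
\]
Dividing by $n$ and summing over the blocks gives the bound $Cm/\sqrt n\le C\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
By \eqref{eq:reduce} we may replace $\hat\gamma_i$ by $c_i$. By Lemma~\ref{lem:trunc} with $R=1$, replacing $c_i$ by $c_i(f^1,f^1)$ changes the expected maximum by at most $\sum_{i\ge K}a_i+\delta_1\eps$. Now apply Lemma~\ref{lem:max} to a multiple of $f^1$ and use Markov's inequality.
\end{proof}

\subsection{The stopping index}

We first record the consistency of the Bartlett estimator $V_b:=\sum_{|k|<b}(1-|k|/b)c_{|k|}$.

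\begin{lemma}\label{lem:bartlett}
If $\sigma^2<\infty$, $b\to\infty$ and $b/n\to0$, then $V_b\to\sigma^2$ in $L^1$.
\end{lemma}

\begin{proof}
We have $V_b=(nb)^{-1}\sum_t(\sum_{i\in(t,t+b]\cap[1,n]}f_i)^2$. The incomplete windows contribute $O(b/n)$ in mean. By Proposition~\ref{prop:KV} it remains to consider the average of $Y_t:=(M_{t+b}-M_t)^2/b$ over $0\le t\le n-b$.

These variables are uniformly integrable in $b$, since they have mean $\sigma^2$ and $M_b/\sqrt b$ is asymptotically $N(0,\sigma^2)$. The $L^1$ ergodic theorem for the squared increments of $M$ gives $\E[Y_t|\F_t]\to\sigma^2$ in $L^1$. Along each residue class of $t$ modulo $b$, the variables $Y_t-\E[Y_t|\F_t]$ are uniformly integrable martingale differences. Each class has about $n/b\to\infty$ elements, so a truncation shows that their averages tend to zero in $L^1$, uniformly over the classes.
\end{proof}

To exhibit fluctuations at a single lag we take second differences, which remove the long memory. Let
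\[
 \kappa(x):=(1+x)(1-x^2)^2=\sum_{i=0}^5\kappa_ix^i,\qquad z_t:=\sum_{i=0}^5\kappa_if_{t+i},\qquad C_j:=c_{2j}+c_{2j+1}.
\]
Then $\Delta^2C_j=\sum_i\kappa_ic_{2j+i}$, $\sum_i|\kappa_i|=8$ and $\sum_i\kappa_i^2=12$. By \eqref{eq:spec}, $\Var z_0>0$.

\begin{lemma}\label{lem:clt}
Let $f$ be bounded and let $j=j_n$ be of exact order $\sqrt n$. Then $\sqrt n\,\Delta^2C_j$ converges in distribution to $N(0,v)$, where $v\ge(\Var z_0)^2/12$ does not depend on $(j_n)$.
\end{lemma}

\begin{proof}
We have $\Delta^2C_j=n^{-1}\sum_{t=1}^{n-2j}f_tz_{t+2j}+O(1/n)$. For $r\ge1$,
\[
 \|\E[z_r|\F_0]\|=\|P^r\kappa(P)f\|\le\|f\|\sup_{|x|\le1}|x^r\kappa(x)|\le Cr^{-2}.
\]
For $r\ge-5$ put $e_{r,s}:=\E[z_{s+r}|\F_s]-\E[z_{s+r}|\F_{s-1}]$. These are bounded functions of $(Z_{s-1},Z_s)$ with $\sum_r\|e_{r,0}\|<\infty$. We expand
\[
 z_{t+2j}=\E[z_{t+2j}|\F_t]+\sum_{r=-5}^{2j-1}e_{r,t+2j-r}.
\]
The first term contributes $O(\sqrt n/j^2)=o(1)$ in $L^2$ to $\sqrt n\,\Delta^2C_j$. For each $r$ the sum $\sum_tf_te_{r,t+2j-r}$ is a martingale. So the terms with $r>r_0$ contribute at most $C\sum_{r>r_0}\|e_{r,0}\|$ in $L^2$. Up to $o(1)$, the remaining terms give
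\[
 n^{-1/2}\sum_{s=2j+1}^n\xi_s,\qquad\xi_s:=\sum_{r=-5}^{r_0}f_{s+r-2j}\,e_{r,s}.
\]
The $\xi_s$ are uniformly bounded martingale differences. Since $\beta_k\to0$ and $j\to\infty$,
\[
 \E\xi_s^2\to v(r_0):=\sum_{r,r'\le r_0}\gamma_{r-r'}\E[e_{r,0}e_{r',0}].
\]
Also $|\Cov(\xi_s^2,\xi_{s'}^2)|\le C\beta_j$ for $|s-s'|\ge4j$ and large $n$. As $j/n\to0$, it follows that $n^{-1}\sum_s\xi_s^2\to v(r_0)$ in $L^2$. The martingale central limit theorem \cite[Thm.~3.2]{HH} gives the limit $N(0,v(r_0))$. Letting $r_0\to\infty$ proves asymptotic normality with
\[
 v=\frac1{2\pi}\int_{-\pi}^\pi\varphi(\omega)\,\E\Big|\sum_re_{r,0}e^{ir\omega}\Big|^2\dd\omega .
\]
Because $z_t=\sum_re_{r,t-r}$, the expectation in the integrand is the spectral density of $(z_t)$, which equals $|\kappa(e^{i\omega})|^2\varphi(\omega)$. Thus $v=(2\pi)^{-1}\int|\kappa|^2\varphi^2$. The Cauchy--Schwarz inequality yields $(\Var z_0)^2=((2\pi)^{-1}\int|\kappa|^2\varphi)^2\le12v$.
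\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stop}]
Fix $\eps\in(0,1/4)$ and $m=\lceil\eps\sqrt n\rceil$. We show that $B_n:=\{\hat L>2m\}$ has probability tending to zero. With the triangular weights $\lambda_k:=(1-|k-2m|/m)_+$, Lemma~\ref{lem:bartlett} gives
\[
 2\sum_{k\ge0}\lambda_kc_k=3V_{3m}-4V_{2m}+V_m=o_P(1).
\]
By Lemmas~\ref{lem:trunc} and~\ref{lem:max}, $\E|c_k|\to0$ uniformly in $m\le k\le3m+1$. Since $|\lambda_{2j+1}-\lambda_{2j}|\le1/m$, we deduce with \eqref{eq:reduce} that $\sum_j\lambda_{2j}\hat\Gamma_j=o_P(1)$. On $B_n$ all terms of this sum are non-negative. Hence
\[
 \1_{B_n}\sum_{3m/4\le j\le5m/4}|\hat\Gamma_j|=o_P(1).
\]
Let $\Lambda$ be uniform on the integers of $[3m/4,5m/4-2]$ and independent of the chain. As $\sqrt n/m$ is bounded, the last display and \eqref{eq:reduce} imply
\begin{equation}\label{eq:atom}
 \1_{B_n}\sqrt n\,\Delta^2C_\Lambda=o_P(1).
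\end{equation}

Let $C_j^R$ be defined like $C_j$ with $f^R$ in place of $f$. By Lemma~\ref{lem:trunc} and the summability of $(a_k)$,
\[
 \limsup_n\sqrt n\,\E|\Delta^2C_\Lambda-\Delta^2C_\Lambda^R|\le8\delta_R.
\]
By Lemma~\ref{lem:clt}, $\sqrt n\,\Delta^2C^R_\Lambda$ converges in distribution to $N(0,v_R)$. Since $f^R\to f$ in $L^2(\mu)$, we have $\liminf_Rv_R\ge(\Var z_0)^2/12>0$. Together with \eqref{eq:atom} this gives, for every $\eta>0$ and all large $R$,
\[
 \limsup_n\Prob(B_n)\le\Prob\big(|N(0,v_R)|\le2\eta\big)+8\delta_R/\eta .
\]
We conclude by letting first $R\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Remaining proofs}\label{sec:rest}

\subsection{Proof of Theorem~\ref{thm:rate}}

To obtain uniformity, we let the chain and the function depend on $n$ in an arbitrary way within $\mathcal P(\rho,A)$. All constants depend only on $\rho$ and $A$. We normalise $\gamma_0=1$, so that $\varphi$ and $\sigma^2$ lie between $(1-\rho)/(1+\rho)$ and its inverse.

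Let $\varrho=\rho^{1/4}$ and $p\in\{4,8\}$. Interpolation between $L^2$ and $L^\infty$ gives $\|P^rg\|_p\le2\varrho^r\|g\|_p$ for centred $g$. Solving the Poisson equation and using Burkholder's inequality, we get
\begin{equation}\label{eq:burk}
 \Big\|\sum_{t=1}^mg(Z_t)\Big\|_p\le C\sqrt m\,\|g\|_p .
\end{equation}
By the Markov property, the maximal correlation between $\F_0$ and $\sigma(Z_t:t\ge k)$ is at most $\rho^k$.

\begin{lemma}\label{lem:gap}
For an interval $W=W_n\subseteq[0,\log^2n]$ of integers let $e(W):=\sum_{k\in W}(\hat\gamma_k-\gamma_k)$.
\begin{enumerate}
\item[(i)] We have $\|e(W)\|_4\le C\sqrt{|W|/n}$.
\item[(ii)] If $W=\{2j,2j+1\}$ with $j\to\infty$, then $\sqrt{n/v_n}\,e(W)\to N(0,1)$ in distribution for some $v_n\ge1/C$.
\item[(iii)] If $W=[0,k_n)$ with $k_n\to\infty$, then $\sqrt{n/k_n}\,e(W)/\sigma^2\to N(0,1)$ in distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
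Let $d_{r,s}:=P^rf(Z_s)-P^{r+1}f(Z_{s-1})$. Then $\|d_{r,s}\|_8\le C\varrho^r$ and
\[
 f_{t+k}=P^kf(Z_t)+\sum_{r=0}^{k-1}d_{r,t+k-r}.
\]
By \eqref{eq:burk} we have $\|\hat\gamma_k-c_k\|_4\le C/n$. Extending the ranges of summation to $[1,n]$ changes $O(k)$ terms for each lag $k$. Up to an error $O(\log^4n)$ in $L^4$, we obtain
\[
 n\,e(W)=\sum_{s=1}^n\xi_s+\sum_{k\in W}\sum_{t=1}^n\big((fP^kf)(Z_t)-\gamma_k\big),\qquad
 \xi_s:=\sum_{r\ge0}d_{r,s}\sum_{k\in W,\,k>r}f_{s+r-k}.
\]
By \eqref{eq:burk} the double sum has $L^4$-norm at most $C\sqrt n\sum_{k\in W}\varrho^k$, which is negligible in (ii) and (iii). The $\xi_s$ are stationary martingale differences, and H\"older's inequality with \eqref{eq:burk} gives $\|\xi_s\|_4\le C\sqrt{|W|}$. Burkholder's inequality now proves (i).

Put $v_n:=\E\xi_0^2$, and suppose that $v_n\ge|W|/C$. Then $\xi_s/\sqrt{v_n}$ is bounded in $L^4$. It depends on $O(\log^2n)$ consecutive states, so the bound on the maximal correlation gives $\Var((nv_n)^{-1}\sum_s\xi_s^2)=O(n^{-1}\log^2n)$. By \cite[Thm.~3.2]{HH}, $(nv_n)^{-1/2}\sum_s\xi_s$ is asymptotically standard normal. It remains to compute $v_n$.

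In (ii), $\xi_0=\sum_{r\le j}d_{r,0}\,y_{r-2j-1}+O(\varrho^j)$ in $L^2$, where $y_t=f_t+f_{t+1}$. The two factors are separated by at least $j-1$ time steps. As in Lemma~\ref{lem:clt},
\[
 v_n=\sum_{r,r'\ge0}\E[d_{r,0}d_{r',0}]\Cov(y_r,y_{r'})+o(1)=\frac1{2\pi}\int_{-\pi}^\pi|1+e^{i\omega}|^2\varphi(\omega)^2\,\dd\omega+o(1),
\]
and this is bounded away from zero.

In (iii), let $D:=\sum_rd_{r,0}$, so that $\E D^2=\sigma^2$, and let $S:=\sum_{\sqrt{k_n}<i\le k_n}f_{-i}$. Then $\xi_0=DS+O(k_n^{1/4})$ in $L^2$. Moreover $\E S^2=(\sigma^2+o(1))k_n$ and $|\Cov(D^2,S^2)|\le Ck_n\rho^{\sqrt{k_n}}$. Hence $v_n=(\sigma^4+o(1))k_n$.
\end{proof}

We now locate the stopping index. Set
\[
 \delta_n:=(\log n)^{1/3}n^{-1/2},\qquad j_n:=\min\{j:\Gamma_j\le\delta_n\},\qquad m_n:=\lceil(\log n)^{1/5}\rceil .
\]
Since $\Gamma_{j+1}\le\rho^2\Gamma_j$, we have $j_n\le C\log n$. By Lemma~\ref{lem:gap}(i),
\[
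 E_n:=\max_{j\le j_n+m_n}|\hat\Gamma_j-\Gamma_j|=O_P\big((\log n)^{1/4}n^{-1/2}\big)=o_P(\delta_n).
\]
In particular $\hat L\ge j_n$ with probability tending to one.

Let $I$ be the set of integers in $(j_n+m_n/2,\,j_n+m_n]$. Then $\sum_{j\in I}\Gamma_j\le C\delta_n\rho^{m_n}=o(n^{-1/2})$, so Lemma~\ref{lem:gap}(i) gives $\sum_{j\in I}\hat\Gamma_j=O_P(\sqrt{m_n/n})$. On $B_n:=\{\hat L>j_n+m_n\}$ all terms of this sum are positive. For an independent index $\Lambda$, uniform on $I$, we get $\1_{B_n}\sqrt n\,\hat\Gamma_\Lambda=o_P(1)$. But Lemma~\ref{lem:gap}(ii) shows that $\limsup_n\Prob(\sqrt n|\hat\Gamma_\Lambda|\le\eta)\le C\eta$ for all $\eta>0$. Therefore $\Prob(B_n)\to0$.

We may thus work on the event where $j_n\le\hat L\le j_n+m_n$ and $4E_n\le(1-\rho^2)^2\delta_n$. On this event
\[
 0\le\sum_{j\ge j_n}\hat\Gamma^\pos_j\le\frac{\delta_n}{1-\rho^2}+m_nE_n=o_P\big(\sqrt{\log n/n}\big).
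\]
Define $g_j:=\hat\Gamma_j$ for $j<j_n$ and $g_j:=(\Gamma_j-E_n)_+$ for $j\ge j_n$. This is a non-negative minorant of $\hat\Gamma^\pos$, since $\Gamma_j\le\Gamma_{\hat L}\le E_n$ for $j\ge\hat L$. It is convex on $j\ge j_n$. For $j<j_n$ we use $\sup_i|g_i-\Gamma_i|\le E_n$ and \eqref{eq:convex} to get
\[
 \Delta^2g_j\ge(1-\rho^2)^2\Gamma_j-4E_n\ge0 .
\]
So $g$ is convex, and $\sum_j\hat\Gamma_j^\con\ge\sum_{j<j_n}\hat\Gamma_j$. Because $\sum_{j\ge j_n}\Gamma_j\le C\delta_n$ and $\hat\gamma_0-\gamma_0=O_P(n^{-1/2})$, all three estimators satisfy
\[
 \hat\sigma^2-\sigma^2=2e\big([0,2j_n)\big)+o_P\big(\sqrt{\log n/n}\big).
\]
The uniform bound now follows from Lemma~\ref{lem:gap}(i). For a fixed chain and function with $\rho_f>0$ we have $\Gamma_j^{1/j}\to\rho_f^2$. Hence $j_n/\log n\to1/(4\log(1/\rho_f))$, and Lemma~\ref{lem:gap}(iii) gives the limit distribution. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

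Let $d=\lfloor(\rho/8)\log n\rfloor$ and $x_i=\rho i/d$ for $i=1,\dots,d$. Consider the chain on $\R^d$ whose coordinates are independent stationary Gaussian autoregressions of order one, with unit variance and coefficients $x_i$. It satisfies Assumption~\ref{ass}, and its transition operator has norm $\rho$ on $L^2_0(\mu)$. For positive weights $p_i$ let $f(z)=\sum_i\sqrt{p_i}\,z_i$. Then $(f(Z_t))$ is Gaussian with $\gamma_k=\sum_ip_ix_i^{|k|}$. We obtain an element of $\mathcal P(\rho,A)$, since $105^{1/8}<2$.

We compare the weights $p_i=1/d$ with weights $p_i=1/d+q_i$. To choose the $q_i$ we use the Takenaka--Malmquist functions
\[
 \phi_j(z):=\frac{\sqrt{1-x_j^2}}{1-x_jz}\prod_{m<j}\frac{z-x_m}{1-x_mz},\qquad j=1,\dots,d.
\]
They are orthonormal in the Hardy space $H^2$ of the unit disc, and $\phi_j(1)\ge1$. Each $\phi_j$ is a linear combination of the functions $(1-x_iz)^{-1}$ with $i\le j$. The absolute value of the $i$-th coefficient is
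\[
 \sqrt{1-x_j^2}\,\frac{\prod_{m<j}(1-x_mx_i)}{\prod_{m\le j,\,m\ne i}|x_i-x_m|}\le\frac{(d/\rho)^{j-1}}{(i-1)!\,(j-i)!}\le\frac{(2d/\rho)^{j-1}}{(j-1)!}\le e^{2d/\rho}\le n^{1/4}.
\]
For a small constant $a>0$ define $q_i$ and $\theta_k$ by
\[
 \frac a{\sqrt{nd}}\sum_{j=1}^d\phi_j(z)=\sum_{i=1}^d\frac{q_i}{1-x_iz}=\sum_{k\ge0}\theta_kz^k .
\]
Then $|q_i|\le a\sqrt d\,n^{-1/4}<1/d$ for large $n$, so the second set of weights is positive. The two autocovariance sequences differ by $\theta_{|k|}$, where
\[
 \sum_{k\ge0}\theta_k^2=\frac{a^2}n,\qquad\sum_{k\ge0}\theta_k\ge a\sqrt{\frac dn}.
\]
The asymptotic variances therefore differ by $2\sum_k\theta_k-\theta_0\ge a\sqrt{d/n}$, and both are at most $2(1+\rho)/(1-\rho)$.

Let $\Sigma_0$ and $\Sigma_1$ be the two covariance matrices of $(f(Z_1),\dots,f(Z_n))$. The squared Frobenius norm of $\Sigma_1-\Sigma_0$ is at most $2n\sum_k\theta_k^2=2a^2$, and $\Sigma_0\ge\frac{1-\rho}{1+\rho}I$ by \eqref{eq:spec}. So the eigenvalues $\lambda_i$ of $\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$ satisfy $\sum_i\lambda_i^2\le1/4$ if $a=a(\rho)$ is small enough. The Kullback--Leibler divergence $\frac12\sum_i(\lambda_i-\log(1+\lambda_i))$ is then at most $1/8$. By Pinsker's inequality the total variation distance between the two laws is at most $1/2$.

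For small $c=c(\rho)>0$, no number is within relative error $c\sqrt{\log n/n}$ of both asymptotic variances. Hence every estimator exceeds this error with probability at least $1/4$ under one of the two laws. \qed

\begin{thebibliography}{99}

\bibitem{BergSong} S. Berg and H. Song, Efficient shape-constrained inference for the autocovariance sequence from a reversible Markov chain. \emph{Ann. Statist.} 51 (2023) 2440--2470.

\bibitem{CN} I. Castillo and R. Nickl, On the Bernstein--von Mises phenomenon for nonparametric Bayes procedures. \emph{Ann. Statist.} 42 (2014) 1941--1969.

\bibitem{DaiJones} N. Dai and G.L. Jones, Multivariate initial sequence estimators in Markov chain Monte Carlo. \emph{J. Multivariate Anal.} 159 (2017) 184--199.

\bibitem{DMR} P. Doukhan, P. Massart and E. Rio, The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994) 63--82.

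\bibitem{Efromovich} S. Efromovich, Data-driven efficient estimation of the spectral density. \emph{J. Amer. Statist. Assoc.} 93 (1998) 762--769.

\bibitem{FlegalJones} J.M. Flegal and G.L. Jones, Batch means and spectral variance estimators in Markov chain Monte Carlo. \emph{Ann. Statist.} 38 (2010) 1034--1070.

\bibitem{Geyer} C.J. Geyer, Practical Markov chain Monte Carlo. \emph{Statist. Sci.} 7 (1992) 473--483.

\bibitem{HH} P. Hall and C.C. Heyde, \emph{Martingale Limit Theory and Its Application}. Academic Press (1980).

\bibitem{KV} C. Kipnis and S.R.S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986) 1--19.

\bibitem{Kosorok} M.R. Kosorok, Monte Carlo error estimation for multivariate Markov chains. \emph{Statist. Probab. Lett.} 46 (2000) 85--93.

\bibitem{LZ} T.J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988) 249--271.

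\bibitem{MT} S. Meyn and R.L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd edn. Cambridge University Press (2009).

\bibitem{NT} E. Nummelin and P. Tuominen, Geometric ergodicity of Harris recurrent Markov chains with applications to renewal theory. \emph{Stochastic Process. Appl.} 12 (1982) 187--202.

\bibitem{Politis} D.N. Politis, Adaptive bandwidth choice. \emph{J. Nonparametr. Stat.} 15 (2003) 517--533.

\bibitem{Rio} E. Rio, \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer (2017).

\bibitem{RR}{G.O. Roberts and J.S. Rosenthal, Geometric ergodicity and hybrid Markov chains. \emph{Electron. Commun. Probab.} 2 (1997) 13--25.}

\bibitem{RT} G.O. Roberts and R.L. Tweedie, Geometric $L^2$ and $L^1$ convergence are equivalent for reversible Markov chains. \emph{J. Appl. Probab.} 38A (2001) 37--41.

\bibitem{ST} J. S\"ohl and M. Trabs, Adaptive confidence bands for Markov chains and diffusions: Estimating the invariant measure and the drift. \emph{ESAIM Probab. Stat.} 20 (2016) 432--462.

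\bibitem{Thorisson} H. Thorisson, \emph{Coupling, Stationarity, and Regeneration}. Springer (2000).

\bibitem{Vehtari} A. Vehtari, A. Gelman, D. Simpson, B. Carpenter and P.-C. B\"urkner, Rank-normalization, folding, and localization: An improved $\hat R$ for assessing convergence of MCMC. \emph{Bayesian Anal.} 16 (2021) 667--718.

\bibitem{Wu} W.B. Wu, An asymptotic theory for sample covariances of Bernoulli shifts. \emph{Stochastic Process. Appl.} 119 (2009) 453--467.

\end{thebibliography}

\end{document}
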